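\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{nosep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\numberwithin{equation}{section}

\begin{document}

\title{On $n$-ADC integral quadratic lattices of rank $n+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z. He proved that an integral lattice of rank $n+1\ge 3$ over a number field is $n$-ADC exactly when it is maximal of class number one. We treat rank $n+2$, the largest rank in which $n$-ADC-ness differs from $n$-universality. For $n\ge5$ over every totally real field, and for $n\ge 3$ over $\Q$, we show that the positive definite $n$-ADC lattices of rank $n+2$ are the maximal lattices of class number one and three further lattices, also of class number one. For $n=2$ the class number can exceed one. We also prove that the positive definite examples are finite in number as $n\ge2$ and the field vary, and we determine all indefinite examples.
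\end{abstract}
\maketitle

\section{Introduction}

Clark \cite{Cl} called an integral quadratic form ADC if it represents integrally every integer that it represents rationally. Z.~He \cite{He} extended this notion to representations of lattices of rank $n$, and classified the resulting $n$-ADC lattices over local fields (see \cite{He2} for $n=1$). His main global theorem \cite[Theorem 1.7]{He} says that a lattice of rank $n+1\ge3$ is $n$-ADC if and only if it is maximal of class number one. By the enumerations of Hanke \cite{Ha} and Kirschmer \cite{Ki}, there are $586$ positive definite such lattices over all totally real fields. From rank $n+3$ on, $n$-ADC lattices are the same as $n$-universal lattices \cite[Theorem 1.4]{He}.

Much less is known globally in the remaining rank $n+2$. The proof in rank $n+1$ uses Kitaoka's characteristic sublattices, which single out a class in its genus, and these need not exist in codimension two. Over $\Z$, Chan and Oh \cite{CO} proved finiteness for primitive positive definite $n$-regular lattices of rank $n+2$ for each $n\ge2$. The ADC lattices among them were listed for $n=2$ in \cite[Theorem 1.11]{He}, using the work of Oh \cite{Oh2}; the list for $n=1$ is due to Clark and Jagy \cite{CJ}. In this paper we extend the global results of \cite{He} to rank $n+2$.

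\medskip
\noindent\textbf{General settings.}

We follow \cite{OM}. Let $F$ be a number field of degree $d$, with ring of integers $\OO_F$ and absolute discriminant $D_F$. On a non-degenerate quadratic space we use the bilinear form
\[
b(x,y)=Q(x+y)-Q(x)-Q(y),
\]
and $L^{\#}$ is the dual of a lattice $L$ for $b$. Apart from duals, all lattices are \emph{integral}, that is, $Q(L)\subseteq\OO_F$. \emph{Maximal} means $\OO_F$-maximal, and \emph{self-dual} means $L^\#=L$. For a $\Z$-lattice, $\det L$ is the Gram determinant of $b$. We write $h(L)$ for the class number, $L^{(c)}$ for $L$ scaled by $c$, and $\langle a_1,\dots,a_k\rangle$ (resp. $[a_1,\dots,a_k]$) for the lattice (resp. space) with form $\sum a_ix_i^2$. A \emph{root} is a vector with $Q(x)=1$. The symbols $A_k,D_k,E_k$ denote both root systems and root lattices, and juxtaposition denotes their orthogonal sum.

\medskip
\noindent\textbf{Local settings.}

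At a finite prime $\p$, let $\pi$ be a uniformizer and $\Delta$ a unit such that $F_\p(\sqrt\Delta)$ is the unramified quadratic extension. Let $\mathbf H$ be the lattice with form $xy$, and $\mathbf A$ the maximal lattice on $[1,-\Delta]$. Both are self-dual.

\medskip

Throughout, $M$ is a lattice of rank $m$ and $V=FM$. It is \emph{$n$-ADC} if it represents every lattice $N$ of rank $n$ such that $V$ represents $FN$. It is \emph{locally $n$-ADC} if $M_\p$ has this property at each finite prime. For $\Lambda\in\{D_5,A_5,E_7\}$ and a root $r\in\Lambda$, put $\Lambda'=\Z r\perp r^\perp$, a sublattice of index two. Thus $D_5'=A_3A_1^2$ and $E_7'=D_6A_1$.

\begin{thm}\label{thm:main}
Let $F$ be totally real and $M$ positive definite of rank $n+2$. Suppose that $n\ge5$, or that $n\ge3$ and $F=\Q$. Then the following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $M$ is $n$-ADC.
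\item $M$ is locally $n$-ADC and has class number one.
\item $F=\Q$, and $M$ is either maximal of class number one or isometric to one of $D_5'$, $A_5'$, $E_7'$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:count}
Up to isometry, there are exactly $34$ positive definite $n$-ADC $\Z$-lattices of rank $n+2\ge5$. Their determinants are given in Table \ref{tab}. For $n\ge9$ there is no such lattice over any totally real field.
\end{cor}

\begin{table}[h]
\caption{Determinants of positive definite $n$-ADC $\Z$-lattices of rank $n+2$}\label{tab}
\begin{tabular}{c|l|l}
\toprule
$n$ & maximal & not maximal\\
\midrule
3 & $4,6,8,10,12,12,14,18,20,22,28,30$ & $16\ (D_5')$, $24\ (A_5')$\\
4 & $3,4,7,8,11,12,15,15,20,23$ &\\
5 & $2,4,6,10,12$ & $8\ (E_7')$\\
6 & $1,5$ &\\
7 & $2$ &\\
8 & $3$ &\\
\bottomrule
\end{tabular}
\end{table}

By \cite[Theorem 1.11]{He}, (i) and (ii) are also equivalent for $n=2$ and $F=\Q$. This does not extend to all fields.

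\begin{prop}\label{prop:example}
Over $\Q(\sqrt3)$, the lattice with form $x^2+\sqrt3xy+y^2+z^2+\sqrt3zw+w^2$ is $2$-ADC, and its class number is greater than one.
\end{prop}

However, the equivalence of (i) and (ii) has only finitely many exceptions with $n\ge2$.

\begin{thm}\label{thm:finite}
\begin{enumerate}[label=\rm(\roman*)]
\item For each $m\ge4$, only finitely many totally real fields admit a positive definite $2$-ADC lattice of rank $m$.
\item As $n\ge2$ and the totally real field $F$ vary, there are only finitely many isometry classes of positive definite $n$-ADC lattices of rank $n+2$.
\end{enumerate}
\end{thm}

The degree of $F$ is not fixed here. For $m\ge5$, part (i) is a statement on $2$-universal lattices. It may be compared with Kitaoka's conjecture on universal ternary forms, proved in \cite{KKOY}.

We call $M$ \emph{indefinite} if $V$ is isotropic at some archimedean prime. In this case we obtain a complete answer.

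\begin{defn}\label{defn:critical}
A quadratic extension $E/F$ is \emph{critical} for $V$ if
\begin{enumerate}[label=\rm(\alph*)]
\item $E/F$ is unramified at all finite primes, and a real prime ramifies in $E$ exactly when $V$ is definite there;
\item $V_\p$ carries a self-dual lattice at every finite prime $\p$ inert in $E$;
\item $V$ is isotropic at all finite primes, and negative definite at an even number of real primes.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:indefinite}
Let $M$ be indefinite of rank $n+2\ge4$. Then $M$ is $n$-ADC if and only if it is locally $n$-ADC and the following holds.
\begin{enumerate}[label=\rm(\roman*)]
\item If $n\ge3$ or $\det V$ is not a square, then $V$ has no critical extension.
\item If $n=2$ and $\det V$ is a square, then for each critical $E$ the lattice $M$ represents a self-dual binary lattice $N$ with $F(\sqrt{-\det FN})=E$.
\end{enumerate}
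\end{thm}

\begin{re}
For $n\in\{2,3,4\}$ and $F\neq\Q$ we do not enumerate the finite set in Theorem \ref{thm:finite}(ii). In particular, we do not know whether its members with $n=3,4$ all have class number one. Lattices that are definite at all archimedean primes, but with both signs, are not classified here.
\end{re}

Section \ref{sec:prelim} collects the results of \cite{He} that we need. Section \ref{sec:spinor} proves Theorem \ref{thm:indefinite} and Proposition \ref{prop:example}. Section \ref{sec:Z} treats $\Z$-lattices, and Sections \ref{sec:I} and \ref{sec:II} restrict the base field. The remaining proofs are completed in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We use the following facts from \cite{He}.

\smallskip
\begin{enumerate}[label=\rm(H\arabic*)]
\item An $n$-ADC lattice is locally $n$-ADC, and so is a maximal lattice. A locally $n$-ADC lattice of class number one is $n$-ADC (Theorem 1.3, Lemmas 4.14 and 8.1).
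\item Let $m=n+2\ge4$. If $M_\p$ is $n$-ADC and not maximal, then $\p$ is dyadic and either $n=2$ and $\det V_\p=\Delta$, or $n$ is odd and $M_\p\cong L\perp\langle c\rangle$. Here $\ord c\in\{0,1\}$, and $L$ is maximal with signed determinant in a unit square class other than $1,\Delta$. Lattices of the latter form are $n$-ADC (Theorems 1.9 and 7.2).
\item There are $21$ positive definite quaternary $2$-ADC $\Z$-lattices. They have class number one, exactly $20$ are maximal, and their determinants are
\[
4,5,8,9,12,12,13,17,20,20,21,21,24,25,28,33,45,49,60,69,169
\]
(Theorem 1.11, Tables 1 and 2).
\end{enumerate}
\smallskip

We also use \cite[63:21]{OM} freely. Over $F_\p$, a space $V$ represents every space of dimension at most $\dim V-3$. It fails to represent a space $W$ of dimension $\dim V-2$ exactly when $-\det V\det W$ is a square and $V\not\cong W\perp[1,-1]$.

\begin{lem}\label{lem:lower}
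An $n$-ADC lattice $M$, local or global, represents every lattice $N$ of rank at most $n$ such that $V$ represents $FN$. In particular, if $M$ is positive definite of rank $m=n+2$, then it represents every positive definite lattice of rank at most $m-3$.
\end{lem}
\begin{proof}
Assume $FN\subseteq V$, and add to $N$ a lattice of rank $n-\rank N$ in $(FN)^\perp$.
\end{proof}

\begin{lem}\label{lem:descent}
Let $M$ be $n$-ADC and let $J\subseteq M$ have rank $j<n$. If $O(M)$ is transitive on the sublattices isometric to $J$, then the orthogonal complement $J^\perp$ in $M$ is $(n-j)$-ADC.
\end{lem}
\begin{proof}
Suppose that $N$ has rank $n-j$ and $FJ^\perp$ represents $FN$. Then $M$ represents $J\perp N$. An element of $O(M)$ moves the image of $J$ onto $J$, and so moves the image of $N$ into $J^\perp$.
\end{proof}

\section{Proof of Theorem \ref{thm:indefinite} and Proposition \ref{prop:example}}\label{sec:spinor}

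We use relative spinor norms, following Kneser \cite{Kn} and Hsia, Shao and Xu \cite{HSX}. For indefinite $n$-universal lattices this method was applied in \cite{HHX}.

Let $M$ be locally $n$-ADC of rank $n+2\ge4$, definite or not. Write $V=W\perp P$ with $\dim P=2$, and let $N$ be a maximal lattice on $W$. Put $E=F(\sqrt{-\det P})$, and let $\chi=\prod\chi_\p$ be its id\`ele class character. Let $\theta$ be the spinor norm and $\tau_x$ the reflection in $x$. The set $X$ of adelic rotations $g$ with $N\subseteq gM$ is non-empty. It is a restricted product of local sets $X_\p$, with $X_\p=O^+(V_\p)$ at archimedean primes.

\begin{lem}\label{lem:localspinor}
Let $\p$ be a finite prime with $\chi_\p\ne1$. Then $\chi_\p\theta$ is constant on $X_\p$ if and only if $V_\p$ carries a self-dual lattice and $P_\p\cong[1,-\Delta]$.
\end{lem}
\begin{proof}
After translating $X_\p$, we may assume $N_\p\subseteq M_\p$. If $V_\p$ is anisotropic, then $M_\p$ is its unique maximal lattice by (H2), so $\theta(X_\p)=F_\p^\times$. Otherwise $\mathbf H$ splits $M_\p$ by Lemma \ref{lem:lower}, so $O(M_\p)$ contains reflections of every unit spinor norm. This settles the case of ramified $\chi_\p$.

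Let $\chi_\p$ be unramified. Then $\chi_\p\theta$ is non-constant as soon as $\tau_xN_\p\subseteq M_\p$ for some $x$ with $\ord Q(x)$ odd. This happens if there is $x\in M_\p$ with
\begin{equation}\label{eq:neighbour}
Q(x)\in\p,\qquad b(x,N_\p)\subseteq\p,\qquad b(x,M_\p)=\OO_\p,
\end{equation}
because we can then change $x$ modulo $\p M_\p$ to get $\ord Q(x)=1$.

Suppose that $V_\p$ has no self-dual lattice. By (H2) there are three cases: $M_\p$ splits off an anisotropic maximal lattice representing a uniformizer; or it splits off a lattice on $[\pi,-\Delta\pi]$; or $\p$ is dyadic and $M_\p\cong\mathbf H^k\perp\OO_\p w$ with $Q(w)$ a unit. In the first two cases $O(M_\p)$ contains a reflection $\tau_x$ with $\ord Q(x)$ odd. In the third, the annihilator of $N_\p$ in $M_\p/\p M_\p$ has dimension at least two and contains $w$. Choose $y$ in it, not a multiple of $w$. The residue field is perfect, so $Q(y+tw)\equiv Q(y)+t^2Q(w)\equiv0$ for some $t$. Then $x=y+tw$ satisfies \eqref{eq:neighbour}.

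Suppose that $V_\p$ has a self-dual lattice. If $P_\p\cong[\pi,-\Delta\pi]$, then we cannot have both $n=2$ and $\det V_\p=\Delta$, since $W_\p$ would be hyperbolic. So $M_\p$ is self-dual by (H2), and a primitive vector of $M_\p\cap P_\p$ satisfies \eqref{eq:neighbour}. If $P_\p\cong[1,-\Delta]$, then $N_\p$ is self-dual, and $\widetilde M=N_\p\perp\mathbf A$ is the only maximal lattice on $V_\p$ containing it. Hence $M_\p\subseteq\widetilde M$ and $X_\p\subseteq O^+(\widetilde M)$. As $\widetilde M$ is self-dual, all these spinor norms have even order.
\end{proof}

\begin{prop}\label{prop:spinor}
The proper spinor genus of $M$ represents every lattice of rank $n$ in $V$ if and only if the applicable condition, {\rm(i)} or {\rm(ii)}, of Theorem \ref{thm:indefinite} holds.
\end{prop}
\begin{proof}
It suffices to consider maximal $N$. It is represented exactly when $\theta(X)$ meets $\theta(O^+(V))$. The set $X$ is stable under the adelic rotations of $P$, so $\theta(X)$ is stable under norms of id\`eles of $E$. Thus, if $\chi\theta$ takes the value $1$ on $X$, then $\theta(X)$ contains some $a\in F^\times$. This $a$ is positive wherever $V$ is definite, so $a\in\theta(O^+(V))$ by \cite[101:8]{OM}. The converse is clear. Hence $N$ is missed exactly when $\chi\theta=-1$ on all of $X$.

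By Lemma \ref{lem:localspinor} and inspection of the real primes, a non-trivial $\chi$ is constant on $\theta(X)$ if and only if (a) and (b) hold and $P_\p\cong[1,-\Delta]$ at all inert primes. In this case $V$ is isotropic at all finite primes, because $P$ is hyperbolic at the split ones. Also, $P$ is the norm form of $E$ scaled by an element that is a local norm at all finite primes. Hilbert reciprocity therefore gives (c). Conversely, if $E$ is critical, then a plane $P$ with these finite localizations, and with the sign of $V$ at the definite primes, exists by \cite[71:19]{OM}. It embeds in $V$ by the Hasse--Minkowski theorem.

Fix such $P$. Replacing $N$ by $gN$, for an adelic rotation $g$ of $W$, multiplies the constant value of $\chi\theta$ by $\chi\theta(g)$. In case (i) there is an inert prime with $\theta(O^+(W_\p))=F_\p^\times$. Indeed, any inert prime will do for $n\ge3$. For $n=2$ we have $F(\sqrt{-\det W})\ne E$, and we take an inert prime at which $W$ is hyperbolic. So some $gN$ is missed.

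In case (ii) we have $F(\sqrt{-\det W})=E$, so $\chi\theta(g)=1$ for all $g$. The lattices $N$ in question are now the self-dual binary lattices in $V$ with $F(\sqrt{-\det FN})=E$, and they form one genus. So either all or none of them are represented.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indefinite}]
The proper spinor genus of $M$ is its proper class \cite[104:5]{OM}. Apply (H1) and Proposition \ref{prop:spinor}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Here $M=G\perp G$, where $G$ is self-dual with discriminant field $F(\sqrt{-1})$. This is the narrow Hilbert class field of $F=\Q(\sqrt3)$. So $M$ is maximal and satisfies condition (ii), and its genus consists of two proper spinor genera \cite[102:7]{OM}. These have equal masses \cite{Kn}. The proper mass of the genus is $2(\zeta_F(-1)/4)^2=1/288$ by \cite{GHY}, as $\zeta_F(-1)=1/6$. Since $G$ is indecomposable and $|O(G)|=24$, we have $|O^+(M)|=576$. Thus $M$ is alone in its proper spinor genus, and it is $2$-ADC by Proposition \ref{prop:spinor}. As $O(M)$ contains a reflection, the other proper spinor genus contains another class.
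\end{proof}

\section{$n$-ADC lattices over $\Z$}\label{sec:Z}

\begin{lem}\label{lem:three}
The lattices $D_5'$ and $A_5'$ are $3$-ADC, and $E_7'$ is $5$-ADC. All three have class number one.
\end{lem}
\begin{proof}
Each $\Lambda\in\{D_5,A_5,E_7\}$ is maximal of class number one. So a lattice in the genus of $\Lambda'$ is isometric to the kernel of a non-zero functional $b(\cdot,y)\bmod 2$ on $\Lambda$, with $y\in\Lambda$ and $Q(y)$ odd. We may take $y$ to be a root. For $A_5$ and $E_7$, the $15$ and $63$ pairs of roots give all the non-zero functionals $b(\cdot,y)\bmod2$. For $D_5\subseteq\Z^5$, the vector $y$ has exactly two odd coordinates. As the Weyl group is transitive on roots, $h(\Lambda')=1$.

At odd primes $\Lambda'$ is maximal. At $2$ it has the form $L\perp\langle c\rangle$ of (H2), with $L=r^\perp$ and $c=1$ for $A_5$ and $E_7$, and with $L=A_2A_1^2$ and $c=6$ for $D_5$. Now apply (H1).
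\end{proof}

\begin{prop}\label{prop:31}
Apart from $D_5'$, $A_5'$ and $E_7'$, the positive definite $n$-ADC $\Z$-lattices of rank $n+2\ge5$ lie in at most $31$ genera, one for each entry of the middle column of Table \ref{tab}.
\end{prop}

For the rest of this section, $M$ is a positive definite $n$-ADC $\Z$-lattice of rank $m=n+2\ge5$, and $R$ is the sublattice generated by its roots. Testing $M$ against root lattices, and adjoining short vectors, are standard devices for universal and regular lattices (cf. \cite{CO,Oh1}). We begin with four observations.

\smallskip
(1) Call a positive definite lattice $N$ of rank $n$ \emph{forced} if $-\det M\det N$ is a non-square in $\Q_p$ for each $p\mid\det M\det N$. Then $M$ represents $N$. Indeed, $V_p$ represents $\Q_pN$ at these primes. It does so at the others because a self-dual $\Z_p$-lattice is determined by its rank and determinant.

(2) Fix the rank and determinant of a positive definite maximal lattice. Suppose that the determinant (for even rank) or half of it (for odd rank) is $1$ or a prime power. Then the space is determined at all primes but one, so the genus is determined, by reciprocity. Also, a lattice of odd rank is maximal if half of its determinant is squarefree.

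(3) For each $R$ that is named below, every class of $R^\#/R$ contains a vector $\gamma$ with $b(\gamma,\gamma)<4$. So $M\cap\Q R=R$. In particular, $M=R$ if $\rank R=m$.

(4) Let $k\ge2$ be the minimum of $Q$ on $M\setminus\Q R$. In each row of the following table, $\Q_pR$ does not represent the lattice $J$. As $M$ represents $J$ by Lemma \ref{lem:lower}, we get the stated bound.
\[
\begin{array}{c|c|c|c|c}
m&R&J&p&\text{bound}\\ \hline
5&A_2A_1,\ A_2^2&\langle1,2\rangle&3&k=2\\
5&A_2A_1^2&2x^2+2xy+3y^2&2&k\le3\\
5&A_3A_1&\langle3,3\rangle&3&k\le3\\
6&A_3A_2&\langle1\rangle\perp A_2^{(2)}&3&k=2
\end{array}
\]
If one of these $R$ has rank $m-1$, write $M=R+\Z x$, where the projection $\gamma$ of $x$ to $\Q R$ is shortest in its class modulo $R$. Then $b(\gamma,\gamma)\le5/3$, so $x$ is shortest in $M\setminus \Q R$. Therefore
\begin{equation}\label{eq:det}
\det M=(2k-b(\gamma,\gamma))\det R.
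\end{equation}
Components $A_1$, $A_2$ and $A_3$ contribute to $b(\gamma,\gamma)$ an element of $\{0,\frac12\}$, $\{0,\frac23\}$ and $\{0,\frac34,1\}$, respectively. These contributions and $k$ determine $M$.

\begin{lem}\label{lem:five}
Proposition \ref{prop:31} holds for $m=5$.
\end{lem}
\begin{proof}
Put $D=\frac12\det M$. By Lemma \ref{lem:lower}, $R$ contains $A_2$ and $A_1^2$. Besides $A_3$ and $A_1^3$, we use $A_2\perp\langle2\rangle$, $A_2\perp\langle5\rangle$ and the lattices with $b$-Gram matrices
\[
Y=\begin{pmatrix}2&0&1\\0&2&1\\1&1&6\end{pmatrix},\qquad
Z=\begin{pmatrix}2&1&0\\1&2&1\\0&1&8\end{pmatrix}.
\]
For these six lattices, the square class in (1) is $-2D$, $-D$, $-6D$, $-15D$, $-10D$ and $-11D$, respectively.

\textbf{Case I: $R$ is irreducible.} For a root $r$, the lattice $r^\perp$ is $2$-ADC by Lemma \ref{lem:descent}. Its determinant is $4D$, since $b(r,M)=\Z$. By (H3), $D\in\{1,2,3,5,6,7,15\}$. If $D=1$, then $r^\perp=D_4$; but no irreducible root system of rank five contains $D_4A_1$. In the other cases $M$ is maximal. Its genus is determined by (2) when $D$ is prime, and by $V=[1]\perp\Q r^\perp$ when $D=6,15$. This gives six genera.

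\textbf{Case II: $R$ is reducible of rank $5$.} Then $M=R$. We cannot have $M=A_2A_1^3$, since $A_3$ would be forced. The genus of $A_4A_1$ has $D=5$ and was counted above. There remain $D_4A_1$, $A_3A_2$ and $A_2^2A_1$, with $D=4,6,9$, and $A_3A_1^2=D_5'$.

\textbf{Case III: $R=A_2^2$.} By \eqref{eq:det}, $D\in\{12,15,18\}$. So $A_3$ is forced, a contradiction.

\textbf{Case IV: $R=A_2A_1^2$.} Here $D\in\{14,17,18,20,21,24\}$ if $k=2$, and $D\in\{26,29,30,32,33,36\}$ if $k=3$. The lattice $A_3$ is forced unless $D\in\{14,30,36\}$. If $D=30$, then $Z$ is forced. This is impossible, because the unique $A_2$ in $M$ is an orthogonal summand. If $D=36$, then $M=A_2\perp\langle1,1,3\rangle$ and $Y$ is forced. This is impossible, because one of any two orthogonal roots splits $M$. One lattice remains, with $D=14$.

\textbf{Case V: $R=A_3A_1$.} Here $D\in\{10,11,12,13,14,16\}$ if $k=2$, and $D\in\{18,19,20,21,22,24\}$ if $k=3$. The complement of $A_2$ in $R$ is $\langle1,6\rangle$. So for $k=3$ the lattice $M$ does not represent $A_2\perp\langle2\rangle$, which is forced unless $D=21$.

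Let $D=13$ or $21$. Then $Y$ is forced; let $r_1,r_2,y$ be its basis in $M$. The component $A_1=\Z r_0$ splits $M$, so $r_1,r_2\in A_3$. In the model $A_3=D_3\subseteq\Z^3$ we may take $r_1=(1,1,0)$, $r_2=(1,-1,0)$ and $\gamma\in(\frac12+\Z)^3$. Then $y$ projects to $(1,0,t)$, so $y\in R+jx$ with $j$ even. As $b(y,y)=6<4(2k-\frac34)$, we get $j=0$. Thus $y=(1,0,t)+sr_0$ with integers $s,t$ and $t^2+2s^2=5$, which is impossible.

If $D=14$, then $A_2\perp\langle5\rangle$ is forced. But the complement of $A_2$ in $M$ has the form $6t^2+u^2+uv+2v^2$, which does not represent $5$. The value $D=16$ is excluded by (H2), which gives $\ord_2D\le3$. There remain one lattice each with $D=10$ and $D=11$, and the lattice with $D=12$, which is $A_5'$.

\textbf{Case VI: $R=A_2A_1$.} Take $x\notin\Q R$ with $Q(x)=2$, and put $L=R+\Z x$. As in \eqref{eq:det}, $\det L\in\{17,20,21,24\}$. The complement of $\Q_pA_2$ in $\Q_pL$ is hyperbolic for $p=2$ if $\det L=20,21$, and for $p=3$ if $\det L=24$. In these cases $\Q L$ does not represent $A_2^{(2)}$. If $\det L=17$, then $\Q_3L$ does not represent $\langle3,3\rangle$. So Lemma \ref{lem:lower} gives $2D\le\max\{24\cdot4,\,17\cdot6\}$, that is, $D\le51$.

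Neither $A_3$ nor $A_1^3$ is forced. So there are primes $p,p'$ dividing $2D$ with $-2D\in\Q_p^{\times2}$ and $-D\in\Q_{p'}^{\times2}$. If one of them is odd, then its square divides $D$. It cannot be $7$, since then $D=49$, while $-1$ and $-2$ are non-squares modulo $7$. So $p,p'\in\{2,3,5\}$. As $2$ is a non-square at these primes, $p\ne p'$. Hence one of them is $2$, so the odd part of $D$ is $7$ modulo $8$. The other shows that this odd part is $9$, $25$, $27$ or $45$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:31}]
We use induction on $m$, starting from (H3) and Lemma \ref{lem:five}. Let $m\ge6$, so that $R\supseteq A_3$. If $m$ is even, then $M$ is maximal by (H2).

Say that $M$ is of the \emph{first kind} if $R$ has only one irreducible component of rank at least two, and of the \emph{second kind} otherwise. For the first kind, the Weyl group is transitive on sublattices of type $A_2$. Also, $M$ projects onto $A_2^\#$, because $A_3$ does. So Lemma \ref{lem:descent} gives:
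\begin{equation}\label{eq:A2}
L=A_2^\perp\text{ is $(n-2)$-ADC, and }\det L=3\det M.
\end{equation}

\textbf{Rank 6.} For the first kind, (H3) gives $\det M\in\{3,4,7,8,11,15,20,23\}$. Each value determines the genus, by (2) or because $L$ is unique. For the second kind, $R$ is one of $A_4A_2$, $D_4A_2$, $A_3^2$, $A_3A_2A_1$ and $A_3A_2$. The first two give determinants $15$ and $12$. In the last three cases $M$ represents neither $D_4$ nor $A_4$, and $\det M\in\{16,24,28,31,36,39,40,48\}$ by (3) and \eqref{eq:det}. But $A_4$ is forced for $28,31,39$, and $D_4$ is forced for the other values.

\smallskip
For $m\ge7$, any two irreducible root lattices of rank $m-3$ embed in $M$. Their images lie in the same component of $R$, since $2(m-3)>m$.

\smallskip
\textbf{Rank 7.} One component contains $A_4$ and $D_4$. For the second kind this gives $M=D_5A_2$, of determinant $12$. For the first kind, \eqref{eq:A2} gives $\det M\in\{2,4,6,8,10\}$. By (2), each value other than $8$ determines the genus. If $\det M=8$, then $L=A_5'$, and $M$ contains $A_2\perp A_5'$ with index $3$. Such an overlattice is unique up to the isometry $-1$ of $A_2$. So there is at most one such $M$, and it is $E_7'$ by Lemma \ref{lem:three}.

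\textbf{Rank 8.} One component contains $A_5$ and $D_5$. For the second kind, $M=D_6A_2$ or $E_6A_2$. Then $A_6$ is forced, a contradiction. For the first kind, $\det M\in\{1,4,5\}$. If $\det M=4$, then $V\cong\Q E_8$ by reciprocity, so $M$ is not maximal. By (2), two genera remain.

\textbf{Rank 9.} One component contains $E_6$ and $D_6$, so it is $E_7$ or $E_8$. For the second kind, $M=E_7A_2$. Then $D_7$ is forced, a contradiction. For the first kind, $L$ contains $A_5$, so $L\not\cong D_5A_2$. Hence $\det L=6$ and $\det M=2$, which gives one genus.

\textbf{Rank 10.} One component contains $E_7$ and $D_7$, so it is $E_8$. The first kind is excluded by \eqref{eq:A2} and the result in rank $8$. So $M=E_8A_2$.

\textbf{Rank at least 11.} Now $M=E_8\perp T$. If $m\ge12$, then $A_{m-3}$ embeds in neither summand, a contradiction. If $m=11$, then $M$ represents $A_5A_3$. This does not embed in $E_8$, as its determinant is $24$. So $T=A_3$. Then $D_9$ is forced, a contradiction.

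The total number of genera is at most $12+10+5+2+1+1=31$.
\end{proof}

\section{$n$-ADC lattices over totally real fields I}\label{sec:I}

In this section and the next, $F$ is totally real and $M$ is positive definite. An algebraic integer with all conjugates in $[0,2]$ is $0$, $1$ or $2$. In particular, a root of an orthogonal sum lies in one of the summands.

\begin{prop}\label{prop:Q}
If $M$ is $n$-ADC of rank $m=n+2\ge7$, then $F=\Q$.
\end{prop}
\begin{proof}
\textbf{Case I: $d$ is even.} There is a definite quaternion algebra over $F$ that splits at all finite primes. A maximal order $U$ in it is a self-dual lattice under the reduced norm. By Lemma \ref{lem:lower}, $M\cong U\perp T$ and $M$ represents $A_{m-3}$. As $\rank T=m-4$, this root lattice lies in $U$. So $m=7$, and comparison of determinants gives $\varphi=(1+\sqrt5)/2\in F$.

We may therefore take $U=H_4\otimes\OO_F$, where $H_4$ is the icosian order over $\Z[\varphi]$. The binary icosahedral group is a maximal finite subgroup of $SU(2)$, so all roots of $U$ lie in $H_4$. Hence the complement of any $A_2$ in $U$ is again $A_2$. Also $FU\cong FD_4\cong F(A_2^2)$, so
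\[
FD_5\cong FU\perp[2],\qquad FA_5\cong FU\perp[3].
\]
Neither $D_5$ nor $A_5$ embeds in $U\perp T$. So $T$ represents neither $2$ nor $3$, and in particular it contains no $A_2$.

Let $H_2$ have the form $x^2+\varphi xy+y^2$. As $M$ represents $A_2\perp H_2^{(2)}$, the lattice $J=H_2^{(2)}$ embeds in $A_2\perp T$. Let $Q_T(x)$ be the value of $Q$ on the $T$-component of $x\in J$. There are five pairwise non-proportional $x\in J$ with $Q(x)=2$, and $Q_T(x)\in\{0,1\}$ for each. If $Q_T$ vanishes at two of them, then $Q_T=0$. Otherwise $Q_T$ agrees with $Q/2$ at four of them, so $Q_T=Q/2$. Projection therefore embeds $H_2^{(2)}$ or $H_2$ in $A_2$. Comparing determinants, we find that $3$ divides $4(4-\varphi^2)$. This number divides $20$, a contradiction.

\textbf{Case II: $d$ is odd.} The images of $A_{m-3}$ and $D_{m-3}$ in $M$ lie in one irreducible component $C$ of the set of roots. If $m=7$, they span different spaces, since $\sqrt5\notin F$. So in all cases $\rank C>\max\{4,m-4\}$.

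Let $\p$ be any finite prime. Let $\mathfrak O$ be a maximal order in the definite quaternion algebra $B$ whose only ramified finite prime is $\p$. Any lattice $N$ in the genus of $\mathfrak O$ embeds in $M$, and $Q(N^\#)\subseteq\p^{-1}$. By irreducibility and the rank bound, some $r\in C$ lies neither in $FN$ nor in $(FN)^\perp$. Let $y\in N^\#$ be its projection, and put $\alpha=Q(y)$. Both $\alpha$ and $1-\alpha$ are totally positive elements of $\p^{-1}$. So
\[
(N\p)^{-2}\le N_{F/\Q}(\alpha(1-\alpha))\le4^{-d},
\]
with equality on the right only for $\alpha=1/2$. Thus every prime of $F$ has norm at least $2^d$. In particular, $2$ is inert.

Take $\p=2\OO_F$, so that $B=(-1,-1)_F$, and let $\mathfrak O$ be the Hurwitz order extended to $\OO_F$. We have shown that $N^\#$ represents $1/2$ for each $N$ in the genus of $\mathfrak O$. The lattice $(1+i)N^\#$ also lies in this genus, and its dual is isometric to $N^{(1/2)}$. So each such $N$ represents $1$.

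Let $B^1$ be the group of elements of reduced norm one, and let $g$ be a finite ad\`ele of $B^1$. The lattice $g\mathfrak O$ contains some $x\in B^1$, and then $g\mathfrak O=x\mathfrak O$. So $B^1$ has class number one with respect to $\mathfrak O$. Eichler's mass formula for $B^1$ (see \cite[Chapters 26 and 29]{Vo2}) gives
\[
2^{-d}|\zeta_F(-1)|(2^d-1)=|\mathfrak O\cap B^1|^{-1}\le1/24.
\]
Since $|\zeta_F(-1)|>(2\pi^2)^{-d}D_F^{3/2}$, we obtain
\[
D_F^{3/2}<\frac{(4\pi^2)^d}{24(2^d-1)}.
\]
This gives $D_F^{1/d}<4.9$ for $d=5$, and $D_F^{1/d}<7.4$ for $d\ge7$. Odlyzko's lower bounds are $6.5$ and $9.3$, respectively \cite[\S1.1]{Vo1}. For $d=3$ we get $D_F\le51$, so $D_F=49$; but that field has a prime of norm $7<2^3$. Hence $d=1$.
\end{proof}

\section{$n$-ADC lattices over totally real fields II}\label{sec:II}

In this section we prove Theorem \ref{thm:finite}(i). Suitable binary sublattices of $M$ give involutions in finite groups. This bounds their class numbers, and so produces real zeros of $L$-functions very close to $1$. We shall produce two such zeros, which is impossible.

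We use three analytic results. Here $K\neq\Q$ is any number field.

\smallskip
\begin{enumerate}[label=\rm(A\arabic*)]
\item \cite[Lemma 3]{St} Counted with multiplicity, $\zeta_K$ has at most one zero with $1-\operatorname{Re}s$ and $|\operatorname{Im}s|$ both at most $(4\log D_K)^{-1}$. Such a zero is real.
\item \cite[Theorem 5.1]{LMO} There are absolute $c_1,c_2>0$ such that, if $\beta>0$ is a real zero of $\zeta_K$, then every other zero $\sigma+it$ satisfies
\[
\sigma<1-\frac{c_1}{\ell}\log\frac{c_2}{(1-\beta)\ell},\qquad \ell=\log\bigl(D_K(|t|+2)^{[K:\Q]}\bigr).
\]
\item \cite{Po} For each $X$, every totally real field satisfies
\[
\log D_F\ge0.995\Bigl(d\log(4\pi e^{1+\gamma})+\sum_{N\p\le X}\frac{4\log N\p}{N\p+1}\Bigr)-O_X(1),
\]
where $\gamma$ is Euler's constant. This is the unconditional explicit formula with test function $e^{-\epsilon x^2}/\cosh(x/2)$, for $\epsilon$ small in terms of $X$.
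\end{enumerate}
\smallskip

The first lemma follows the method of Stark \cite{St} and Odlyzko \cite{Od}.

\begin{lem}\label{lem:zero}
Let $N$ be a positive definite binary lattice, $K=F(\sqrt{-\det FN})$, and $\chi$ the character of $K/F$. Let $f_\p$ be the norm of the $\p$-part of the discriminant of $K/F$. Suppose that $D_K$ exceeds an absolute constant, and that $h(N)\le D_K^{1/100}f_{\p_0}^{1/3}$ for some prime $\p_0$. Then $L(s,\chi)$ has a real zero $\beta\ge1-D_K^{-1/100}$.
\end{lem}
\begin{proof}
Put $\LL=\log D_K$ and $f=\prod f_\p$. Then $D_K=D_F^2f$ and $d\ll\LL$. Let $t$ be the number of ramified finite primes. By Hilbert's Theorem 90, the proper classes in the genus of $N$ map onto the quotient of the class group of $K$ by the ideals of $F$ and the ramified primes. So the class number formula gives
\begin{equation}\label{eq:h}
h(N)\ge\frac{h_K}{2^{t+1}h_F}\ge\frac{(D_Ff)^{1/2}L(1,\chi)}{2^{t+1}(2\pi)^d}.
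\end{equation}

Put $\lambda=1-\beta$ if $L(s,\chi)$ has a zero $\beta$ in the region of (A1), and $\lambda=1/\LL$ otherwise. For $1<\sigma\le2$, the Hadamard products of $L(s,\chi)$ and $\zeta_K$ give
\[
\frac{L'}{L}(\sigma,\chi)=\sum_\rho\operatorname{Re}\frac1{\sigma-\rho}+O(\LL),\qquad
\sum_\rho\operatorname{Re}\frac1{\sigma-\rho}\le\frac1{\sigma-1}+O(\LL),
\]
where $\rho$ runs over the non-trivial zeros of $L(s,\chi)$. For $\sigma\le1+1/\LL$ and $\rho\ne\beta$, each term is at most $25$ times its value at $1+1/\LL$, by (A1). Hence $(L'/L)(\sigma,\chi)\le(\sigma-1+\lambda)^{-1}+O(\LL)$ on $[1,2]$.

Fix a small $\eta>0$, and choose $X\ge4$ with $\sum_{k>X}k^{-1-\eta}\le\eta$. Integrating over $[1,1+\eta]$ and using the Euler product at $1+\eta$, we get
\[
\log L(1,\chi)\ge\log\lambda-\sum_{N\p\le X,\ f_\p=1}\log(1+1/N\p)-O(\eta\LL).
\]
Since $\log(4\pi e^{1+\gamma})>4.108$ and $\log2\pi<1.838$, a termwise comparison with (A3) gives
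\[
0.45\log D_F\ge d\log2\pi+\sum_{N\p\le X}\log(1+1/N\p)-O_X(1).
\]
Finally, $q^{0.45}(1+1/q)\ge2$ for $q=2,3,4$, and $q^{0.45}\ge2$ for $q\ge5$. We use this to absorb the factor $2$ in \eqref{eq:h} of each ramified prime other than $\p_0$. Altogether,
\[
\log h(N)\ge\log\lambda+0.45\log f_{\p_0}+0.05\log(D_Ff)-O(\eta\LL)-O_\eta(1).
\]
As $\log(D_Ff)\ge\LL/2$, this gives $h(N)\ge\lambda f_{\p_0}^{0.45}D_K^{1/50}$ for small $\eta$ and large $\LL$. So $\lambda\le D_K^{-1/100}<1/\LL$.
\end{proof}

\begin{lem}\label{lem:prime}
Let $K/F$ be quadratic, and suppose that its $L$-function has a real zero $\beta\ge1-D_K^{-1/100}$. Put $\LL=\log D_K$. Let $\psi$ be a non-trivial quadratic character of $F$ whose conductor has norm at most $D_K$, and let $\Sigma$ be a set of $O(\LL)$ primes. If $\LL$ is large, then there is $\p\notin\Sigma$ with $\psi(\p)=-1$ and $N\p\le\LL^{O(1)}$.
\end{lem}
\begin{proof}
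Apply (A1) and (A2) to the compositum of $K$ and the field of $\psi$. We find an absolute $c\in(0,1/8)$ such that, in the disc $|s-1|\le4c$, the function $\zeta_F$ has no zero and $L(s,\psi)$ has at most a simple zero at $\beta$. Put
\[
g(s)=\sum_{\p\notin\Sigma,\ \psi(\p)=-1}\ \sum_{k\text{ odd}}\frac{2\log N\p}{(N\p)^{ks}}.
\]
This differs from $(L'/L)(s,\psi)-(\zeta_F'/\zeta_F)(s)$ by $O(\LL)$ Euler terms, each bounded on the disc. By the partial fraction estimate \cite[Lemmas 5.4 and 5.6]{LO},
\[
g(s)=\frac1{s-1}+\frac r{s-\beta}+g_0(s),\qquad r\in\{0,1\},
\]
where $g_0$ is holomorphic and $O(\LL)$ on $|s-1|\le3c$. Take $j=\lceil2\log\LL\rceil$. Positivity of the coefficients of $g$ and Cauchy's estimate give
\[
(c/2)^{-j}g(1+c/2)\ge\frac{(-1)^jg^{(j)}(1+c)}{j!}\ge c^{-j-1}-O\bigl(\LL(2c)^{-j}\bigr)\ge c^{-j}.
\]
So $g(1+c/2)\gg\LL^{-2}$. If all primes occurring in $g$ have norm at least $y$, then $g(1+c/2)\ll dy^{-c/4}$. Hence $y\le\LL^{O(1)}$.
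\end{proof}

\begin{lem}\label{lem:jordan}
The number of conjugacy classes of involutions in a finite subgroup of $GL_m(\mathbb R)$ is at most a constant $c_m$.
\end{lem}
\begin{proof}
By Jordan's theorem there is an abelian normal subgroup $A$ of bounded index. It is generated by $m$ elements. If $\sigma$ is an involution, then the involutions in $\sigma A$ have the form $\sigma a$, with $a$ in the group $A^-=\{a\in A:\sigma a\sigma=a^{-1}\}$. Conjugation by $A^-$ multiplies $a$ by an arbitrary square in $A^-$. So each coset meets at most $2^m$ classes of involutions.
\end{proof}

Now let $M$ be $2$-ADC of rank $m\ge4$. If $m\ge5$, put $S_0=S=\emptyset$. If $m=4$, let $S_0$ be the set of finite primes at which $V$ is anisotropic. Let $S$ be the union of $S_0$ and the non-dyadic primes with $M_\p\cong\mathbf H\perp\langle\pi,-\Delta\pi\rangle$. By (H2), for $m=4$ we have $O(M_\p)=O(V_\p)$ on $S_0$, and $M_\p$ has a unimodular component of rank at least three at non-dyadic primes outside $S$.

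\begin{lem}\label{lem:count}
Let $N$ be a maximal lattice on a plane $W\subseteq V$. Then $h(N)\le c_m\prod_\p k_\p$, where we may always take $k_\p=(N\p)^{m^2}$, and we may take
\begin{enumerate}[label=\rm(\roman*)]
\item $k_\p=1$ if $W_\p\cong[u_1,u_2]$ with units $u_i$, or if $\p$ is dyadic and $\ord_\p\det W$ is even;
\item $k_\p=1$ if $\p\in S$ and $\ord_\p\det W$ is odd;
\item $k_\p=N\p+2$ if $m=4$, $\p$ is dyadic, $M_\p$ is not self-dual and $\ord_\p\det W$ is odd.
\end{enumerate}
\end{lem}
\begin{proof}
Each $N'$ in the genus of $N$ embeds in $M$. Let $\sigma$ act as $-1$ on $FN'$ and as $1$ on its complement, and put $M^\sigma=M\cap\sigma M$. Then $\sigma$ is an involution in the finite group $O(M^\sigma)$. By maximality, $N'$ is its $(-1)$-eigenlattice in $M^\sigma$. By Lemma \ref{lem:jordan}, it suffices to show that there are at most $k_\p$ possibilities for $M^\sigma_\p$.

The lattice $N'_\p$ contains orthogonal vectors $x_1,x_2$ with $0\le\ord Q(x_1)\le\ord Q(x_2)\le1$, and $\sigma=\tau_{x_1}\tau_{x_2}$. So $\p M_\p\subseteq M^\sigma_\p$, which gives the general bound. In (i), either both $Q(x_i)$ can be taken to be units, or $\p$ is dyadic and $N'_\p\cong\mathbf A^{(\pi)}$. In both cases $2(N'_\p)^\#\subseteq N'_\p$, so $\sigma M_\p=M_\p$.

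In (ii) and (iii), $Q(x_1)$ is a unit and $\ord Q(x_2)=1$. So $M_\p^\sigma$ is the kernel of $b(\cdot,x_2)\bmod\p$. Part (ii) is clear on $S_0$. At the other primes of $S$, the vector $x_1$ splits $M_\p$ with complement $\langle u,\pi,-\Delta\pi\rangle$ for a unit $u$. Thus $Q(x_2)\in\p$ implies $b(M_\p,x_2)\subseteq\p$. In (iii), the alternating form $b\bmod\p$ is degenerate, so it has rank at most two. This leaves at most $N\p+2$ kernels.
\end{proof}

\begin{lem}\label{lem:plane}
Let $a$ be totally positive, with odd order on $S_0$. Suppose that $-a$ and $-a\det V$ are both non-squares at some finite prime $\q$. Then $V$ contains a plane $W$ of determinant $a$ to which Lemma \ref{lem:count}(i) applies at every $\p\notin S\cup\{\q\}$ with $\ord_\p a$ even.
\end{lem}
\begin{proof}
For $m\ge5$ take $W=[1,a]$. Let $m=4$. At a finite prime $\p\neq\q$, prescribe $W_\p=[1,a]$ if $V_\p$ represents this plane. This covers all non-dyadic $\p\notin S$ with $\ord_\p a$ even. If $V_\p$ does not represent it, then $-a$ is a non-square at $\p$; otherwise $\p$ would lie in $S_0$, where $a$ has odd order. So there is a second plane of determinant $a$. It is represented by $V_\p$, and we prescribe it. At $\q$ there are two planes of determinant $a$, and $V_\q$ represents both. We choose the one required by reciprocity, and apply \cite[72:1 and 66:3]{OM}.
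\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(i)]
Assume that $D_F$ is large in terms of $m$. Implied constants may depend on $m$. Let $\rho^+$ be the $2$-rank of the narrow class group.

\textbf{Step 1: $\rho^+$ and $|S_0|$ are bounded.} The totally positive square classes that have even order everywhere form a group of order $2^{\rho^+}$. Those that have even order outside $S_0$ form a group of order at least $2^{\max\{\rho^+,|S_0|\}}$. For each $a$ in the latter group, $M$ represents the maximal lattice on $[a]$, by Lemma \ref{lem:lower}. The reflection in its image lies in $O(M)$ and has spinor norm $a$. Reflections with different spinor norms are not conjugate, so Lemma \ref{lem:jordan} applies.

\textbf{Step 2: a first real zero.} We find a plane $W\subseteq V$ whose maximal lattice $N$ satisfies the hypothesis of Lemma \ref{lem:zero}. If $V$ represents $[1,1]$, take this plane; then $h(N)\le c_m$. So assume that it does not, and hence $m=4$.

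If $\rho^+>0$, then Step 1 gives two non-conjugate reflections in $O(M)$ whose spinor norms have even order everywhere. Their product has even order. So the dihedral group that they generate contains reflections in two orthogonal lines, each conjugate to one of the generators. Let $W$ be the span of these lines. Again $h(N)\le c_m$ by Lemma \ref{lem:count}(i).

If $\rho^+=0$, choose $\p_0$ such that $V_{\p_0}$ does not represent $[1,1]$. Then $-\det V$ is a square at $\p_0$, the lattice $M_{\p_0}$ is not self-dual, and $\p_0$ is dyadic or in $S$. There is a totally positive $a$ with odd order exactly on $S\cup\{\p_0\}$. Apply Lemma \ref{lem:plane} with $\q=\p_0$. If $\p_0\in S$, then Lemma \ref{lem:count} gives $h(N)\le c_m$. Otherwise $f_{\p_0}\ge(N\p_0)^3$, and $h(N)\le c_m(N\p_0+2)\le2c_mf_{\p_0}^{1/3}$.

In all cases, Lemma \ref{lem:zero} shows that $K=F(\sqrt{-\det W})$ satisfies the hypothesis of Lemma \ref{lem:prime}. Moreover,
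\[
\log D_K\ll\LL_1:=\log\Bigl(D_F\prod_{\p\in S}N\p\Bigr).
\]

\textbf{Step 3: two real zeros.} By Lemma \ref{lem:prime}, applied to the character of $K/F$, there is a non-dyadic prime $\q\notin S_0$ of norm at most $\LL_1^{O(1)}$. Consider the quotient of the id\`ele class group by squares and by the local units at the finite primes other than $\q$. It has order at most $2^{\rho^++1}$, and its characters have conductor dividing $\q$. By repeated use of Lemma \ref{lem:prime}, it is generated by a set $T$ of at most $\rho^++1$ primes outside $S_0\cup\{\q\}$, each of norm at most $\LL_1^{O(1)}$.

Consequently there is a totally positive $a$, in any prescribed square class at $\q$, whose order at a prime outside $T\cup\{\q\}$ is odd exactly when that prime lies in $S$. At least two of the four classes at $\q$ make $-a$ and $-a\det V$ non-squares. They give elements $a_1,a_2$ and distinct fields $K_i=F(\sqrt{-a_i})$. By Lemmas \ref{lem:plane} and \ref{lem:count}, there are binary lattices $N_i$ with $\det FN_i=a_i$ and
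\[
h(N_i)\le c_m\prod_{\p\in T\cup\{\q\}}(N\p)^{m^2}\le\LL_1^{O(1)}.
\]
The logarithms of $D_{K_1}$, $D_{K_2}$ and $D_{K_1K_2}$ all have order of magnitude $\LL_1$. By Lemma \ref{lem:zero}, the $L$-functions of $K_1/F$ and $K_2/F$ both have a real zero within $e^{-c\LL_1}$ of $1$, for some $c>0$. So $\zeta_{K_1K_2}$ has two such zeros, counted with multiplicity. This contradicts (A1). Hence $D_F$ is bounded.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:finite}(ii)}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:count}]
By (H1) and Lemma \ref{lem:three}, (iii) implies (ii), and (ii) implies (i). Assume (i). Then $F=\Q$, by hypothesis or by Proposition \ref{prop:Q}.

There are $115$ positive definite maximal $\Z$-lattices of class number one and rank at least three \cite[Theorem 7.5]{Ha}. Of these, $64$ are ternary, by a theorem of Shimura (see \cite[\S1]{Ha}), and $20$ are quaternary, by (H1) and (H3). So exactly $31$ have rank $m\ge5$. Each of them is $(m-2)$-ADC, and none is one of the non-maximal lattices $D_5'$, $A_5'$, $E_7'$. They therefore exhaust the genera in Proposition \ref{prop:31}. This proves (iii) and the corollary.
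\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(ii)]
By Corollary \ref{cor:count}, $n\le8$. An $n$-ADC lattice is $2$-ADC, so by part (i) we may fix $F$ and $n$.

Let $L$ be positive definite of rank at most $n+1$. We claim that there is a finite set of lattices, none represented by $FL$, such that every positive definite $n$-ADC lattice $M\supseteq L$ of rank $n+2$ represents one of them.

If $\rank L\le n$, take any positive definite lattice of rank $n-1$ not represented by $FL$, and use Lemma \ref{lem:lower}. Let $\rank L=n+1$, and fix two finite primes $\p_1,\p_2$. At each of them, $FL$ represents at least three square classes. By weak approximation, $FL$ has a hyperplane $W_0$ such that $-\det W_0$ and $-\det W_0\det V$ are non-squares at both primes. Change the Hasse invariants of $W_0$ at $\p_1$ and $\p_2$ to obtain a positive definite space $W$. Then $V$ represents $W$, while $FL$ does not, by Witt cancellation at $\p_1$. The choice of $W$ depends only on $L$ and on the square classes of $\det V$ at $\p_1$ and $\p_2$. Taking one lattice on each such $W$ proves the claim.

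Hence $M$ contains a vector $x\notin FL$ with $Q(x)$ in a finite set depending only on $L$. By the Cauchy--Schwarz inequality at the real primes, $L+\OO_Fx$ lies in finitely many isometry classes. Starting from $L=0$, we find that $M$ contains a lattice $L$ of rank $n+2$ from a finite list. Then $L\subseteq M\subseteq L^\#$, which leaves finitely many $M$.
\end{proof}

\end{document}
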